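\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Common isotropic subspaces of real alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{alternating form, isotropic subspace, axial map, Morava $E$-theory}
\subjclass[2020]{15A63, 55M20, 55N22}

\begin{abstract}
Buhler, Gupta and Harris found the least $n$ such that any $t$ alternating forms on $\C^n$ vanish on a common $k$-dimensional subspace. It is about $(k-1)t/2$. Their formula is false over $\R$, where the known upper bounds for $k\ge3$ are up to twice as large.

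We prove that the real answer exceeds the complex one by at most $2^{k+1}k^2\log_2(t+1)$. This solves the real problem asymptotically for every $k$, and uniformly for $k$ almost as large as $\log_2t$. The same bound holds for the generalized Rattray problem. The proof detects an Euler class in Morava $E$-theory of height $k$, using a $2$-adic property of the coefficients of Dyson's product.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

In \cite{BGH}, Buhler, Gupta and Harris studied subspaces on which several alternating bilinear forms vanish at once. For a field $K$ and integers $k\ge2$ and $t\ge1$, let $N_K(k,t)$ be the least $n$ such that any $t$ alternating forms on $K^n$ have a common isotropic subspace of dimension $k$. Over $\C$ they found the value predicted by a dimension count.

\begin{thm}[\cite{BGH}]\label{complex}
If $t\ge2$, then $N_\C(k,t)=k+\lceil (k-1)t/2\rceil$.
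\end{thm}

It is well known that this fails over $\R$. For example, a subspace of $\mathbb H^{k-1}$ which is isotropic for the three K\"ahler forms has four mutually orthogonal translates under the quaternion units. Hence $N_\R(k,3)\ge4k-3$. Similarly, the Cayley numbers give $N_\R(2,7)\ge9$. The problem is to find what replaces Theorem \ref{complex}.

Choosing basis vectors one at a time gives
\begin{equation}\label{greedy}
N_\R(k,t)\le(t+1)(k-1)+1,
\end{equation}
and the two examples attain this bound. Mod 2 cohomology, used as in \cite{BK}, gives
\begin{equation}\label{mod2}
N_\R(k,t)\le2^s(k-1)+1\qquad\text{if }2^s\le t+1<2^{s+1}.
\end{equation}
When $t=2^s-1$ these bounds agree, and they are about twice the complex value. For $k=2$, Davis's nonimmersion theorem \cite{Ann} closes the gap to $O(\log t)$. For $k\ge3$, we know of no earlier result which improves the leading term of (\ref{mod2}). Our main theorem shows that the complex value is asymptotically correct for every $k$.

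\begin{thm}\label{main}
For all $k\ge2$ and $t\ge1$,
$$k+\frac{(k-1)t}2\ \le\ N_\R(k,t)\ \le\ \frac{(k-1)t}2+2^{k+1}k^2\log_2(t+1).$$
In particular, $N_\R(k,t)/N_\C(k,t)\to1$ as $t\to\infty$, uniformly in the range $2\le k\le\log_2t-3\log_2\log_2t$.
\end{thm}

Suppose that $n$ is at least this upper bound. Then a real 2-step nilpotent Lie algebra of dimension $n+t$ with $t$-dimensional commutator subalgebra has an abelian subalgebra of dimension $k+t$. Likewise, a space with Betti numbers $b_1=n$ and $b_2=t$ has a $k$-dimensional subspace of $H^1(-;\R)$ on which the cup product vanishes.

We do not determine $N_\R(k,t)$ exactly, and its asymptotic behavior for $k$ much larger than $\log_2t$ remains open.

The upper bound comes from a theorem of Borsuk--Ulam type. We write $\alpha(a)$ for the binary digit sum of $a$, and $\nu$ for the 2-adic valuation.

\begin{thm}\label{BU}
Let $k\ge2$ and $a\ge1$, and put $h=2^{k-1}\bigl(k\alpha(a)-\alpha(ka)\bigr)$. Assume that
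$$2^{\nu(a)}>h\qquad\text{and}\qquad n\ge2(k-1)a+2h+2.$$
For $1\le i<j\le k$, let $\phi_{ij}:S^{n-1}\times S^{n-1}\to\R^{4a}$ be continuous and odd in each variable. Then there are $y_1,\dots,y_k\in S^{n-1}$ such that $\phi_{ij}(y_i,y_j)=0$ for all $i<j$.
\end{thm}

In the cases where (\ref{mod2}) is weakest, this leaves an error independent of $t$.

\begin{cor}\label{power}
If $2^s>2^{k+1}(k-\alpha(k))$, then
$$\frac{k+1}2\ \le\ N_\R(k,2^s-1)-2^{s-1}(k-1)\ \le\ 2^k(k-\alpha(k))+2.$$
\end{cor}

For example, $34\le N_\R(3,31)\le42$, whereas (\ref{greedy}) and (\ref{mod2}) give 65.

Theorem \ref{BU} does not require bilinearity, so it also applies to the generalized Rattray problem of Blagojevi\'c and Karasev \cite{BK}. Consider $t$ continuous real functions on $S^{n-1}\times S^{n-1}$ which are symmetric and odd in each variable. Let $R(k,t)$ be the least $n$ for which there is always an orthonormal $k$-frame such that all the functions vanish on all pairs of distinct vectors of the frame. Rattray's theorem \cite{Ra} says that $R(k,1)=k$.

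\begin{cor}\label{Rattray}
For all $k\ge2$ and $t\ge1$,
$$\frac{k+1}2\ \le\ R(k,t)-\frac{(k-1)t}2\ \le\ 2^{k+1}k^2\log_2(t+1).$$
\end{cor}

In Section \ref{proofsec} we prove these results, assuming two facts established later. For $k=2$, Theorem \ref{BU} is a nonexistence theorem for axial maps, slightly weaker than that of \cite{Ann}. Our argument follows the pattern of Astey \cite{As} and Davis: an Euler class has even coefficients, but the monomials they multiply have large enough order for the class to survive.

Section \ref{Esec} gives a criterion for a polynomial to be nonzero in the Morava $E$-cohomology of a product of $k$ projective spaces. Related $BP$-calculations were made by Johnson and Wilson \cite{JW}, and by Davis \cite{TC} for higher topological complexity. We use level structures instead.

Section \ref{Dysonsec} shows that the central coefficient of our Euler class is less divisible by 2 than all nearby coefficients, which rules out cancellation. In Section \ref{mod2sec} we derive (\ref{mod2}) and check that the corresponding mod 2 class gives nothing more.

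\section{Proof of Theorems \ref{main} and \ref{BU}}\label{proofsec}

We start with Theorem \ref{BU}. Put
$$v=k\alpha(a)-\alpha(ka),\qquad N=(k-1)a+h.$$
By restricting the $\phi_{ij}$ we may assume that $n=2N+2$. Let $P^{2N+1}$ be real projective space, and let $L_i$ be the Hopf line bundle of the $i$th factor of $(P^{2N+1})^k$. The $\phi_{ij}$ define a section of
$$\xi=\bigoplus_{i<j}4a\,(L_i\otimes L_j).$$
If the theorem is false, this section has no zero.

Let $E$ be the Morava $E$-theory of Section \ref{Esec}, with formal group law $F$, and let $x_i\in E^0((P^{2N+1})^k)$ be the Euler class of $L_i\otimes\C$. The bundle $\xi$ underlies the complex bundle
$$\bigoplus_{i<j}2a\,(L_i\otimes\C)\otimes_\C(L_j\otimes\C)^{-1},$$
whose Euler class is $\prod_{i<j}(x_i-_Fx_j)^{2a}$. The power series $x-_Fy$ vanishes when $x=y$ and has linear part $x-y$, so it is a unit times $x-y$. (This observation is Astey's \cite{As}; see also \cite[\S5]{DM}.) A section without zeros therefore implies that
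\begin{equation}\label{vanish}
\Delta^{2a}=0\in E^0((P^{2N+1})^k),\qquad\text{where }\Delta=\prod_{i<j}(x_i-x_j).
\end{equation}

Now regard $\Delta^{2a}$ as a homogeneous polynomial over $\Z$. By Theorem \ref{dyson}, the coefficient of $(x_1\cdots x_k)^{(k-1)a}$ has valuation $v$, and every other monomial with all exponents at most $N$ has coefficient divisible by $2^{v+1}$. Since $(k-1)a+2^{k-1}v=N$, Theorem \ref{detect} shows that $\Delta^{2a}\ne0$ in $E^0((P^{2N+1})^k)$. This contradicts (\ref{vanish}) and proves Theorem \ref{BU}.

\medskip
Next we prove the upper bounds. Given alternating forms $\omega_1,\dots,\omega_t$ on $\R^n$, and $a$ with $4a\ge t+1$, take every $\phi_{ij}$ to be
$$(y,z)\mapsto\bigl(\langle y,z\rangle,\omega_1(y,z),\dots,\omega_t(y,z),0,\dots,0\bigr)\in\R^{4a}.$$
The vectors provided by Theorem \ref{BU} are orthonormal, and they span a common isotropic subspace. The same construction applies to the functions in Rattray's problem. Thus
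\begin{equation}\label{both}
N_\R(k,t),\ R(k,t)\ \le\ 2(k-1)a+2h+2
\end{equation}
whenever $4a\ge t+1$ and $2^{\nu(a)}>h$. The choice $a=2^{s-2}$ gives the upper bound in Corollary \ref{power}.

For general $t$, let $\ell=\log_2(t+1)$, and let $q$ be the power of 2 satisfying
$$2^{k-1}k\ell\le q<2^kk\ell.$$
Put $a=qb$, where $b=\lceil(t+1)/(4q)\rceil$. Then $1\le b\le t$, so
$$\alpha(a)=\alpha(b)\le\log_2(b+1)\le\ell.$$
Hence $h\le2^{k-1}(k\ell-1)<q\le2^{\nu(a)}$, and (\ref{both}) applies. Since $a<(t+1)/4+q$, its right side is at most
$$\frac{(k-1)(t+1)}2+2^{k+1}(k-1)k\ell+2^kk\ell\ \le\ \frac{(k-1)t}2+2^{k+1}k^2\ell.$$

\medskip
The lower bounds are the usual dimension counts. Consider pairs consisting of a $k$-plane in $\R^n$ and a $t$-tuple of alternating forms vanishing on it. They form a manifold of dimension
$$k(n-k)+t\tbinom n2-t\tbinom k2.$$
By Sard's theorem, this manifold can project onto the space of all $t$-tuples only if $k(n-k)\ge t\binom k2$. That is, $n\ge k+(k-1)t/2$.

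For $R(k,t)$, apply the same argument to symmetric bilinear forms and the Stiefel manifold of orthonormal $k$-frames. It gives $kn-\binom{k+1}2\ge t\binom k2$, which is the stated bound.

Finally, the error term in Theorem \ref{main}, divided by $(k-1)t/2$, is at most $2^{k+3}k\ell/t$. This is $O(1/\log t)$ in the stated range of $k$. Theorem \ref{main} and both corollaries follow.

\section{$E$-cohomology of products of projective spaces}\label{Esec}

Let $\F$ be the algebraic closure of $\F_2$, and let $E$ be the Morava $E$-theory of a formal group of height $k$ over $\F$. It is an even periodic $E_\infty$ ring spectrum \cite{GH} with
$$\pi_0E=W(\F)[[u_1,\dots,u_{k-1}]].$$
Choose a complex orientation, and use periodicity to place all Euler classes in degree 0. The resulting formal group law $F$ is the universal deformation.

Fix $N\ge0$, and call a monomial in $x_1,\dots,x_k$ \emph{admissible} if all its exponents are at most $N$.

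\begin{thm}\label{detect}
Let $f\in\Z[x_1,\dots,x_k]$ be homogeneous. Suppose that
\begin{itemize}
\item the coefficient of $x_1^{d_1}\cdots x_k^{d_k}$ has valuation $v$, where $d_i+2^{k-1}v\le N$ for all $i$, and
\item the coefficient of every other admissible monomial is divisible by $2^{v+1}$.
\end{itemize}
Then $f\ne0$ in $E^0((P^{2N+1})^k)$.
\end{thm}

We will test $f$ in a quotient of a power series ring. Write $E^Z$ for the function spectrum $F(Z_+,E)$, and put $A=E^{(CP^\infty)^k}$. This is an $E_\infty$ ring spectrum with no odd homotopy, and
$$\pi_0A=\pi_0E[[x_1,\dots,x_k]]$$
is a regular local ring of dimension $2k$. Here $x_i$ is the Euler class of the $i$th complex Hopf bundle $H_i$, which pulls back to $L_i\otimes\C$ on $(P^{2N+1})^k$.

For $S\subseteq\{1,\dots,k\}$, let $x_S$ be the formal sum of the $x_i$ with $i\in S$. We use the following theorem of Drinfeld.

\begin{thm}[{\cite[Prop.~4.3]{Dr}}]\label{drinfeld}
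Let $D$ be the complete local $\pi_0E$-algebra classifying full level structures on the $2$-torsion of $F$. That is, $D$ is universal with elements $x_1,\dots,x_k$ in its maximal ideal $\m$ such that $[2]_F(x_i)=0$ and $\prod_S(T-x_S)$ divides $[2]_F(T)$. Then $D$ is a regular local ring with residue field $\F$, and $x_1,\dots,x_k$ is a regular system of parameters.
\end{thm}

It follows that $\pi_0A\to D$ is surjective. It also follows that the graded ring of $D$ for the $\m$-adic filtration is $\F[X_1,\dots,X_k]$, where $X_i$ is the class of $x_i$.

\begin{lem}\label{two}
In $D$, the element $2$ lies in $\m^{2^k-1}$. Its class modulo $\m^{2^k}$ is a nonzero scalar multiple of
$$Q=\prod_{S\ne\emptyset}\ \sum_{i\in S}X_i.$$
\end{lem}

\begin{proof}
Both $[2]_F(T)$ and $\prod_S(T-x_S)$ have Weierstrass degree $2^k$, so their quotient is a unit of $D[[T]]$. Comparing coefficients of $T$ shows that $2$ is a unit times $\prod_{S\ne\emptyset}x_S$. Also $x_S\equiv\sum_{i\in S}x_i$ modulo $\m^2$.
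\end{proof}

Let $\overline D=D/(x_1^{N+1},\dots,x_k^{N+1})$, and let $I$ be the kernel of $\pi_0A\to\overline D$. The topological content of Theorem \ref{detect} is the next result, whose proof closes this section.

\begin{prop}\label{kernel}
The kernel of $\pi_0A\to E^0((P^{2N+1})^k)$ is contained in $I$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{detect}]
By Proposition \ref{kernel}, it suffices to show that $f\ne0$ in $\overline D$. The $x_i$ form a regular sequence generating $\m$, so $\overline D$ has length $(N+1)^k$. The natural surjection
$$\F[X_1,\dots,X_k]/(X_1^{N+1},\dots,X_k^{N+1})\longrightarrow\gr\overline D$$
is therefore an isomorphism.

Let $d=\sum d_i$. Only admissible monomials survive in $\overline D$, so there we have
$$f=2^vu\,x_1^{d_1}\cdots x_k^{d_k}+2^{v+1}g,$$
with $u$ odd and $g$ a homogeneous integral polynomial of degree $d$. By Lemma \ref{two}, the first term lies in filtration $d+v(2^k-1)$, and the second lies in higher filtration. The class of $f$ in degree $d+v(2^k-1)$ of $\gr\overline D$ is thus a nonzero scalar multiple of
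$$Q^vX_1^{d_1}\cdots X_k^{d_k}.$$
This is a nonzero polynomial. Since $Q$ has degree $2^{k-1}$ in each variable, all its monomials are admissible. Hence it is nonzero in $\gr\overline D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
We work in the homotopy category of $A$-modules, as in \cite[Ch.~V]{EKMM}. The kernel of a surjection of regular local rings is generated by part of a regular system of parameters. Hence the kernel of $\pi_0A\to D$ is generated by a regular sequence $z_1,\dots,z_k$. Put $z_{k+i}=x_i^{N+1}$ for $1\le i\le k$. Then $z_1,\dots,z_{2k}$ is a regular sequence generating $I$.

Let $A/z$ denote the cofiber of multiplication by $z$ on $A$, and put
$$M=A/z_1\wedge_A\cdots\wedge_AA/z_{2k}.$$
By regularity, the natural map $A\to M$ induces the quotient map $\pi_0A\to\overline D$ on $\pi_0$.

We claim that multiplication by any element of $I$ is null as a map $M\to M$. Multiplication by $z_j$ on $A/z_j$ becomes null when composed with $A\to A/z_j$, so it factors through $\Sigma A$. It is therefore given by an element of $\pi_1(A/z_j)$. This group is zero, because $A$ is even and $z_j$ is not a zero divisor. So each $z_j$ acts trivially on $M$, and hence so does every $\pi_0A$-linear combination of them.

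Let $V$ be a complex vector bundle over $(CP^\infty)^k$ with Euler class $e$, and let $Z$ be a space over $(CP^\infty)^k$. Write $Z'$ for the sphere bundle of the pullback of $V$ to $Z$. The Thom isomorphism gives the Gysin cofiber sequence of $A$-modules
$$E^Z\xrightarrow{\ e\ }E^Z\longrightarrow E^{Z'}.$$
If $e\in I$, every $A$-module map $g:E^Z\to M$ satisfies $g\circ e\simeq e\circ g\simeq0$. It therefore extends over $E^{Z'}$.

Start with $Z=(CP^\infty)^k$ and the map $A\to M$. Apply this extension step successively to the bundles $(N+1)H_i$ and then to the bundles $H_i^{\otimes2}$. Their Euler classes are $x_i^{N+1}$ and $[2]_F(x_i)$, all of which lie in $I$. The first $k$ steps replace $Z$, up to homotopy, by $(CP^N)^k$. The remaining $k$ steps replace it by $(P^{2N+1})^k$.

Thus $A\to M$ factors through $E^{(P^{2N+1})^k}$. Applying $\pi_0$ proves the proposition.
\end{proof}

\section{$2$-divisibility of the coefficients of $\Delta^{2a}$}\label{Dysonsec}

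In this section we prove the arithmetic statement used in Section \ref{proofsec}.

\begin{thm}\label{dyson}
Let $k\ge2$, $a\ge1$ and $0\le h<2^{\nu(a)}$, and put $v=k\alpha(a)-\alpha(ka)$. In $\Delta^{2a}$, the coefficient of $(x_1\cdots x_k)^{(k-1)a}$ has valuation $v$. Every other monomial with all exponents at most $(k-1)a+h$ has coefficient divisible by $2^{v+1}$.
\end{thm}

It is convenient to center the exponents. Let
$$W=\prod_{i\ne j}\Bigl(1-\frac{x_i}{x_j}\Bigr)^a=\pm\frac{\Delta^{2a}}{(x_1\cdots x_k)^{(k-1)a}}=\sum_Bc_Bx^B,$$
where $B=(B_1,\dots,B_k)$ runs over integer vectors with sum 0. Dyson's constant term identity (see \cite{Good}) states that
\begin{equation}\label{ct}
c_0=\frac{(ka)!}{(a!)^k}.
\end{equation}

The other coefficients are tied to $c_0$ by a recursion. We obtain it by integration by parts, in the manner of Aomoto \cite{Ao}. Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$.

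\begin{lem}\label{recursion}
If $B_i$ is a largest entry of $B$, then
$$B_i\,c_B=-a\sum_{j\ne i}\ \sum_{0\le l<B_i-B_j}c_{B-l(e_i-e_j)}.$$
\end{lem}

\begin{proof}
Write $\CT$ for the constant term of a Laurent polynomial. Since $W$ is unchanged by inverting all the variables, $c_B=\CT(x^BW)$. Since $W$ is symmetric, $c_B$ is unchanged by permuting the entries of $B$.

Logarithmic differentiation gives
$$x_i\frac{\partial W}{\partial x_i}=a\sum_{j\ne i}U_j,\qquad\text{where }U_j=\frac{x_i+x_j}{x_i-x_j}\,W.$$
Each $U_j$ is a Laurent polynomial. The constant term of $x_i\,\partial(x^BW)/\partial x_i$ is zero, so
$$B_i\,c_B=-a\sum_{j\ne i}\CT(x^BU_j).$$

Fix $j$, and let $B'$ be $B$ with its $i$th and $j$th entries exchanged. Exchanging $x_i$ and $x_j$ changes the sign of $U_j$. Therefore
$$2\CT(x^BU_j)=\CT\bigl((x^B-x^{B'})U_j\bigr).$$
If $B_i=B_j$, this is zero. If $B_i>B_j$, then
$$(x^B-x^{B'})\frac{x_i+x_j}{x_i-x_j}=x^B+x^{B'}+2\sum_{0<l<B_i-B_j}x^{B-l(e_i-e_j)}.$$
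Multiply by $W$, take constant terms, and use $c_{B'}=c_B$. In both cases we obtain
$$\CT(x^BU_j)=\sum_{0\le l<B_i-B_j}c_{B-l(e_i-e_j)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyson}]
Since $\nu(m!)=m-\alpha(m)$, equation (\ref{ct}) gives $\nu(c_0)=v$.

Let $\Omega$ be the finite set of integer vectors $B$ with sum 0 and all entries at most $h$. Let $\mu$ be the minimum of $\nu(c_B)$ over $\Omega$. It is finite, because $c_0\ne0$.

Take $B\in\Omega$ with $B\ne0$, and let $B_i$ be a largest entry. Then $1\le B_i\le h<2^{\nu(a)}$, so $\nu(B_i)<\nu(a)$. Every vector on the right side of Lemma \ref{recursion} has all entries at most $B_i$, and so lies in $\Omega$. Hence
$$\nu(c_B)\ge\nu(a)-\nu(B_i)+\mu>\mu.$$
The minimum is therefore attained only at $B=0$. Thus $\mu=v$, and $\nu(c_B)>v$ for all other $B\in\Omega$.
\end{proof}

\section{Comparison with mod 2 cohomology}\label{mod2sec}

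If $t$ alternating forms on $\R^n$ have no common isotropic $k$-plane, the construction of Section \ref{proofsec} gives a section without zeros of $\bigoplus_{i<j}(t+1)(L_i\otimes L_j)$. The top Stiefel--Whitney class of this bundle is
$$\Delta^{t+1}\in H^*((P^{n-1})^k;\F_2)=\F_2[x_1,\dots,x_k]/(x_1^n,\dots,x_k^n),$$
where $x_i$ now denotes $w_1(L_i)$. This is the obstruction used in \cite{BK}. We record exactly when it is nonzero.

\begin{prop}\label{sw}
Suppose that $2^s\le t+1<2^{s+1}$. Then $\Delta^{t+1}\ne0$ in $H^*((P^{n-1})^k;\F_2)$ if and only if $n>2^s(k-1)$.
\end{prop}

\begin{proof}
Put $a=2^s$. By the Vandermonde expansion, every monomial of $\Delta^a$ mod 2 contains some $x_i^{a(k-1)}$. Thus $\Delta^a=0$, and hence $\Delta^{t+1}=0$, if $n\le a(k-1)$.

Conversely, let $d$ be the coefficient of $\prod_ix_i^{(a-1)(k-1)+i-1}$ in the antisymmetric integral polynomial $\Delta^{2a-1}$. Multiplying by the Vandermonde expansion of $\Delta$ shows that the central coefficient of $\Delta^{2a}$ is $\pm k!\,d$. By (\ref{ct}), this has valuation $k-\alpha(k)=\nu(k!)$, so $d$ is odd.

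The monomial in question has all exponents at most $a(k-1)$. So $\Delta^{2a-1}\ne0$ if $n>a(k-1)$, and the result follows because $t+1\le2a-1$.
\end{proof}

This proves (\ref{mod2}). Together with the dimension count, it gives $N_\R(k,t)=N_\C(k,t)$ for all $k$ when $t=2^{s+1}-2\ge2$. With one more form, the mod 2 bound nearly doubles. By Corollary \ref{power}, for fixed $k$ the number $N_\R(k,t)$ itself increases there by only a bounded amount.

\end{document}
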